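\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inverse scattering of linear water waves by an unknown number of obstacles in a channel of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-harmonic linear water waves in a two-dimensional channel containing finitely many fixed rigid bodies. Far from the bodies only one mode propagates, so a distant observer sees none of the evanescent part of the wave. We prove that far-field data on an arbitrarily short interval of frequencies nevertheless determine the fluid domain, including its topology, in two situations. If the two ends of the channel have different depths, or if one end is closed, a single reflection coefficient determines an arbitrary Lipschitz configuration of bed, submerged bodies and surface-piercing bodies. If the depth is constant, the $2\times2$ scattering matrix determines any finite family of smooth submerged bodies. There is no smallness or genericity assumption. The proofs allow the wave number to be complex. They rest on the monodromy of the roots of the dispersion relation and on quadratic identities between the scattering coefficients at real frequencies.
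\end{abstract}

\section{Introduction and statement of the results}

This paper concerns uniqueness in the inverse scattering problem for linear water waves: do the waves observed far from a group of obstacles determine their number, positions and shapes?

We call \emph{channel} a connected open set $\Omega\subset\{(x,y)\in\R^2:\ y<0\}$ with Lipschitz boundary such that, for some $a>0$,
\[
 \Omega\cap\{\pm x>a\}=\{\pm x>a,\ -h_\pm<y<0\}.
\]
Here $h_->0$ and $h_+\ge0$. The value $h_+=0$ means that the channel is closed on the right. The free surface is $F=\partial\Omega\cap\{y=0\}$, and the rest of the boundary is rigid. The bed need not be a graph. The number of bodies is finite but not prescribed, and they may be submerged or pierce the surface.

At frequency $\omega$, with $K=\omega^2/\mathrm g$, the velocity potential satisfies
\begin{equation}\label{WW}
 \Delta u=0\ \text{in }\Omega,\qquad \partial_yu=Ku\ \text{on }F,\qquad \partial_\nu u=0\ \text{on }\partial\Omega\setminus F;
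\end{equation}
see \cite{KMV}. Let $k_\pm>0$ solve $k_\pm\tanh k_\pm h_\pm=K$. A wave sent from the left has the asymptotics
\begin{align*}
 u&=\big(e^{ik_-x}+R(K)e^{-ik_-x}\big)\cosh k_-(y+h_-)+o(1),&&x\to-\infty,\\
 u&=T(K)\,e^{ik_+x}\cosh k_+(y+h_+)+o(1),&&x\to+\infty,
\end{align*}
the second line being absent if $h_+=0$. The coefficients $R$, $T$ and their counterparts for a wave sent from the right form the scattering matrix $S(K)$.

The uniqueness theorems known to us in this setting use near-field data. Fontelos, Lecaros, L\'opez-R\'{\i}os and Ortega \cite{FLLO}, and recently Lamsahel and Rosier \cite{LR}, identify the bed from measurements on the free surface that supply Cauchy data for the potential. See also Kirkeby \cite{Ki} for imaging from surface measurements of scattered waves. Far-field data do not supply Cauchy data: in each end $u$ contains infinitely many evanescent modes, none of which appears in $S(K)$.

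At a fixed frequency this loss of information is real. Bonnet-Ben Dhia, Nazarov and Taskinen \cite{BNT} and Chesnel, Nazarov and Taskinen \cite{CNT} construct invisible or non-reflecting beds. In infinitely deep water, even the knowledge of all frequencies is not enough. Dean \cite{De} and Ursell \cite{Ur} showed that a submerged circular cylinder never reflects, so all its horizontal translates have the same scattering matrix.

We show that in finite depth an interval of frequencies restores the evanescent modes. Objects attached to a second channel $\tilde\Omega$ carry a tilde.

\begin{theorem}\label{A}
Let $\Omega$ and $\tilde\Omega$ be channels with the same depths $h_-$ and $h_+$, where $h_+\ne h_-$. If $R(K)=\tilde R(K)$ for all $K$ in a nonempty open interval of $(0,\infty)$, then $\Omega=\tilde\Omega$.
\end{theorem}

Thus one scalar function, measured on one side, determines the bed and all the bodies. Our second result treats the classical configuration of cylinders submerged over a flat bed.

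\begin{theorem}\label{B}
Let $\Omega=(\R\times(-h,0))\setminus B$, where $B\subset\R\times(-h,0)$ is a nonempty finite union of disjoint closed Jordan domains with $C^\infty$ boundaries. Let $\tilde\Omega$ be any channel with $h_-=h_+=h$. If $S(K)=\tilde S(K)$ for all $K$ in a nonempty open interval of $(0,\infty)$, then $\Omega=\tilde\Omega$.
\end{theorem}

By the example of Dean and Ursell, Theorem \ref{B} is false for $h=\infty$.

Let us describe the mechanism. As in Regge's treatment of the angular momentum \cite{Re}, we make the separation constant complex; here it is the wave number. The propagating and evanescent wave numbers then become branches of one analytic function of $K$, as the energy levels do in the work of Bender and Wu \cite{BW}. Continuation of $R$ therefore gives the reflection of each evanescent mode into itself. The coupling between \emph{different} modes enters quadratically in the jumps of these coefficients across the positive axis. (Relations between sheets were used for steplike potentials by Christiansen \cite{Ch}.) The main task is to solve these quadratic relations. If $h_+\ne h_-$, the modes of the two ends can be permuted independently, and only a sign is left to determine. If $h_+=h_-$, an orthogonal matrix is left, and we determine it at a complex frequency where two modes coalesce.

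Our theorems do not cover general Lipschitz channels with $h_+=h_-$, and we do not address the three-dimensional problem.

Section \ref{model} presents the direct problem and the dispersion relation. Section \ref{scat} introduces the scattering coefficients of all the modes and shows that they determine the channel. The two theorems are proved in Section \ref{proofs}.

\section{The model}\label{model}

\subsection{The resolvent}

On $H^1(\Omega)$ consider the symmetric bilinear form
\[
 b_K(u,v)=\int_\Omega\nabla u\cdot\nabla v-K\int_Fuv .
\]
The quantity $\|\nabla u\|^2_{L^2(\Omega)}+\|u\|^2_{L^2(F)}$ is equivalent to $\|u\|^2_{H^1(\Omega)}$. Hence
\[
 |b_K(u,\bar u)|\ge c_K\|u\|^2_{H^1},\qquad K\in\C\setminus[0,\infty),
\]
with a constant that is uniform on $\{\Im K\ge|K|/2\ge1\}$. We define $G(K)f\in H^1(\Omega)$ by $b_K(G(K)f,v)=\int fv$ for all $v$. The operator $G(K)$ is holomorphic in $K$, and $\int f_1\,G(K)f_2=\int f_2\,G(K)f_1$.

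We use the limiting absorption principle in the following standard form. \emph{As a map from compactly supported $L^2$ functions to $H^1_{\rm loc}(\overline\Omega)$, $G(K)$ extends meromorphically from $\C_+=\{\Im K>0\}$ across $(0,\infty)$. If $K>0$ is not a pole, $G(K)f$ is an outgoing solution.} To see this, truncate the channel and impose the Dirichlet-to-Neumann maps of the ends, as in \cite{LT}. These maps extend holomorphically across $(0,\infty)$. The truncated form is coercive modulo a compact form and is invertible on $\C_+$, so the analytic Fredholm theorem applies. Values at $K>0$ always mean limits from $\C_+$.

\subsection{The dispersion relation at complex frequencies}

In an end of depth $h>0$, the separated solutions are $e^{\pm s|x|}\psi_s(y)$, where
\[
 \psi_s(y)=\cos s(y+h),\qquad K=\kappa(s):=-s\tan sh .
\]
We call $e^{s|x|}\psi_s$ incoming and $e^{-s|x|}\psi_s$ outgoing, with the following choice of the \emph{roots} $s$.
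\begin{itemize}
\item For $K<0$, the roots are $0<s_0<s_1<\cdots$.
\item For $K>0$, they are $s_0=-ik$, where $k>0$ and $k\tanh kh=K$, and $0<s_1<s_2<\cdots$.
\item For $K\in\C_+$, they are the solutions in the quadrant $\Q=\{\Re s>0,\ \Im s<0\}$.
\end{itemize}
In the first two cases the $\psi_{s_j}$ form a real orthogonal basis of $L^2(-h,0)$. The identity
\[
 \int|\psi_s'|^2-K|\psi_s(0)|^2=s^2\int|\psi_s|^2
\]
shows that $\kappa^{-1}(\C_+)=\Q\cup(-\Q)$. Put
\[
 N(s)=2s\int_{-h}^0\psi_s^2\,dy=sh+\tfrac12\sin2sh .
\]
Then $\kappa'=-N/\cos^2sh$ and $N'=2h\cos^2sh$. In particular, the roots over a real $K\ne0$ are simple, and they move into $\Q$ when $K$ moves into $\C_+$.

The critical points of $\kappa$ in $\Q$ are the zeros of $N$, and they are nondegenerate. Eliminating $\tan sh$ between $N(s)=0$ and $K=\kappa(s)$ gives
\begin{equation}\label{crit}
 s^2=K/h-K^2 .
\end{equation}
So each critical value comes from exactly one critical point in $\Q$. Moreover, the set $Z_h\subset\C_+$ of critical values has finitely many points in each bounded subset of $\C$. By scaling, $Z_h=h^{-1}Z_1$.

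Let $Z=Z_{h_-}\cup Z_{h_+}$, with $Z_0=\emptyset$. We denote by $\X_{p,q}$ the set of ordered tuples made of $p$ distinct roots of the left end and $q$ distinct roots of the right end, all over the same $K\in\C_+\setminus Z$. It is a Riemann surface with local coordinate $K$. We write $\X_p=\X_{p,0}$.

\begin{lemma}\label{mono}
The sets $Z_h$, $h>0$, are infinite, and every $\X_p$ is connected. If $0<h_+\ne h_-$, every $\X_{p,q}$ is connected.
\end{lemma}

\begin{proof}
On the circles $|s|=(j+\frac12)\pi/h$, the function $\cot sh$ is bounded uniformly in $j$. By Rouch\'e's theorem, $s\sin sh+K\cos sh$ has infinitely many zeros. While $K$ stays in a bounded set, no zero can cross one of these circles with $j$ large. Each root can therefore be continued along every path in $\C_+\setminus Z$, and
\[
 \kappa:\Q\setminus\kappa^{-1}(Z)\longrightarrow\C_+\setminus Z
\]
is a covering with infinite fibre. Its total space is a quadrant minus a closed discrete set, so the monodromy group is transitive.

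This group is generated by loops around single points of $Z$. Such a loop acts as a transposition if the point belongs to $Z_h$, by \eqref{crit} and nondegeneracy, and it acts trivially otherwise. A transitive group generated by transpositions consists of all permutations of finite support, and infinitely many generators are needed when the set is infinite. This proves the first two assertions.

Now let $0<h_+\ne h_-$, and let $\Gamma$ be the monodromy group acting on the two families of roots. It projects onto the group of finitely supported permutations of each family. The minima of $|K|$ on $Z_{h_-}$ and on $Z_{h_+}$ differ, so some point belongs to only one of these sets. Thus $\Gamma$ contains an element that is a transposition on one family and the identity on the other. Its conjugates generate all finitely supported permutations of the former family. Hence $\Gamma$ is the product of its two projections, and it is transitive on the fibres of $\X_{p,q}$.
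\end{proof}

\section{The stationary scattering}\label{scat}

\subsection{The coefficients of all the modes}

A \emph{mode} is a pair $\sigma=(\alpha,s)$, where $\alpha=\pm$ is an end and $s$ is a root of that end. We write $N_\sigma$ for the corresponding value of $N$. Let $\chi_\alpha(x)$ be a smooth cutoff supported in $\{\alpha x>a\}$ and equal to $1$ for large $\alpha x$. When two channels are compared, we use the same $a$ and the same cutoffs. Set
\[
 U_\sigma=\chi_\alpha e^{s|x|}\psi_s,\qquad g_\sigma=\Delta U_\sigma,\qquad u_\sigma=U_\sigma+G(K)g_\sigma .
\]
The function $g_\sigma$ has bounded support, and $u_\sigma$ solves \eqref{WW}. For two modes over the same $K$, define
\begin{equation}\label{m}
 m(\sigma,\sigma')=\int_\Omega g_\sigma u_{\sigma'}
 =\int_\Omega g_\sigma U_{\sigma'}+\int_\Omega g_\sigma\,G(K)g_{\sigma'} .
\end{equation}
Green's formula and the orthogonality of the $\psi_s$ give $m(\sigma,\sigma')=m(\sigma',\sigma)$. The right-hand side of \eqref{m} is jointly holomorphic in the independent variables $(s,s',K)$. In particular, it remains regular when two roots coalesce.

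Let $K\ne0$ be real and not a pole. In the ends, the solutions we consider have expansions
\[
 u=\sum_\sigma\big(p_\sigma e^{s|x|}+q_\sigma e^{-s|x|}\big)\psi_s ,
\]
with finitely many nonzero $p_\sigma$. Green's formula in one end gives
\begin{equation}\label{q}
 \int g_\sigma u=N_\sigma q_\sigma .
\end{equation}
So $m(\sigma,\sigma')/N_\sigma$ is the outgoing amplitude in the mode $\sigma$ produced by the incoming mode $\sigma'$. For the left end we write
\[
 r(s,s')=m\big((-,s),(-,s')\big),\qquad\text{so that}\qquad R(K)=r(s_0,s_0)/N(s_0).
\]

A \emph{real arc} of $\X_{p,q}$ is obtained by fixing the indices of the roots and letting $K$ run over an open interval of $\R\setminus\{0\}$ free of poles. The roots and the coefficients $m$, $\tilde m$ extend holomorphically to a neighbourhood of the interval, and for $\Im K>0$ we obtain an open subset of $\X_{p,q}$. Lemma \ref{mono} therefore yields the following principle, which we use repeatedly.

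\medskip
\noindent\textbf{Continuation principle.} \emph{On any of the connected surfaces of Lemma \ref{mono}, a rational identity between the coefficients $m$ and $\tilde m$ that holds on one real arc, or on one nonempty open set, holds on the whole surface and on all its real arcs, as an identity of meromorphic functions.}
\medskip

For $K>0$, let $P$ be the set of propagating modes, one for each end. We write $m_{PP}$, $m_{\sigma P}$, $m_{P\sigma}$ for the corresponding blocks of $m$, and $N_P=\operatorname{diag}(N_\tau)_{\tau\in P}$. The diagonal entries of $N_P$ lie in $-i(0,\infty)$.

\begin{lemma}\label{conj}
Let $K>0$ not be a pole. Then $m_{PP}$ is invertible and, for all evanescent modes $\sigma,\sigma'$,
\begin{align}
 \overline{m_{PP}}&=-N_P\,m_{PP}^{-1}\,N_P,\label{c1}\\
 \overline{m_{P\sigma}}&=N_P\,m_{PP}^{-1}\,m_{P\sigma},\label{c2}\\
 \overline{m(\sigma,\sigma')}&=m(\sigma,\sigma')-m_{\sigma P}\,m_{PP}^{-1}\,m_{P\sigma'}.\label{c3}
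\end{align}
\end{lemma}

\begin{proof}
For two solutions of \eqref{WW} with amplitudes $(p,q)$ and $(p',q')$, Green's formula in a truncated channel reads
\[
 \sum_\sigma N_\sigma\,(q_\sigma p'_\sigma-p_\sigma q'_\sigma)=0 .
\]
Complex conjugation preserves \eqref{WW}. It exchanges the incoming and outgoing propagating waves and fixes the evanescent ones. Write $u_P=(u_\tau)_{\tau\in P}$, and apply the identity to the pairs $(u_P,\overline{u_P})$, $(u_P,\overline{u_\sigma})$ and $(u_\sigma,\overline{u_{\sigma'}})$. Since $\overline{N_P}=-N_P$, we obtain
\begin{gather}
 m_{PP}N_P^{-1}\overline{m_{PP}}=-N_P,\qquad m_{PP}N_P^{-1}\overline{m_{P\sigma}}=m_{P\sigma},\notag\\
 m(\sigma,\sigma')-\overline{m(\sigma,\sigma')}=m_{\sigma P}N_P^{-1}\overline{m_{P\sigma'}}.\label{c4}
\end{gather}
The lemma follows.
\end{proof}

\subsection{The full reflection matrix determines the channel}

The next proof is a version of the method of singular sources of Isakov \cite{Is} and Kirsch and Kress \cite{KK}.

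\begin{prop}\label{geo}
Let $\Omega$ and $\tilde\Omega$ be channels with the same $h_-$. Suppose that $r(s,s)=\tilde r(s,s)$ on $\X_1$ and $r(s,s')=\tilde r(s,s')$ on $\X_2$. Then $\Omega=\tilde\Omega$.
\end{prop}

\begin{proof}
Fix $K<0$, and let $D$ be the common left end $\{x<-a\}\cap\Omega$. By continuity, $r(s_i,s_j)=\tilde r(s_i,s_j)$ for all $i,j$. So $u_\sigma=\tilde u_\sigma$ in $D$ for every left mode $\sigma$.

For $f\in C_c^\infty(D)$, the function $v=Gf-\tilde Gf$ is a sum of outgoing modes in $D$. By symmetry of $G$ and $\tilde G$,
\[
 \int g_\sigma v=\int f\,(u_\sigma-\tilde u_\sigma)=0 .
\]
Thus $v=0$ in $D$ by \eqref{q}, and the two Green functions agree on $D\times D$.

The regular part $H(z,z')=G(z,z')+\frac1{2\pi}\log|z-z'|$ is smooth in $\Omega\times\Omega$ and harmonic in each variable. Hence $H=\tilde H$ on $W\times W$, where $W$ is the component of $\Omega\cap\tilde\Omega$ containing $D$.

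Suppose that $W\ne\tilde\Omega$. Since $\tilde\Omega$ is connected, there is a point $z_0=(x_0,y_0)\in\tilde\Omega\cap\partial W$. Necessarily $z_0\in\partial\Omega$ and $y_0<0$. The function $\tilde H(z,z)$ is bounded near $z_0$. We show that $H(z,z)\to\infty$ as $z\to z_0$ in $\Omega$, which is a contradiction.

Let $\rho=|y_0|/2$ and let $z\in\Omega$ be close to $z_0$. Take $\varepsilon<\min(\rho,\operatorname{dist}(z,\partial\Omega))$, and let $\mu$ be the uniform probability measure on the circle $|z'-z|=\varepsilon$. By the mean value property and the positivity of $b_K$,
\[
 \frac1{2\pi}\log\frac1\varepsilon+H(z,z)=\langle\mu,G\mu\rangle\ge2\langle\mu,\varphi\rangle-b_K(\varphi,\varphi)
\]
for every real $\varphi\in H^1(\Omega)$. Choose $\varphi(z')=\frac1{2\pi}\log^+\big(\rho/\max(|z'-z|,\varepsilon)\big)$, which vanishes on $F$. This gives
\[
 H(z,z)\ge\frac{\log\rho}{2\pi}+\frac1{4\pi^2}\int_{\{|z'-z|<\rho\}\setminus\Omega}\frac{dz'}{|z'-z|^2}.
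\]
The complement of $\Omega$ contains a truncated cone with vertex $z_0$, so the integral tends to infinity by Fatou's lemma. Therefore $W=\tilde\Omega$, and likewise $W=\Omega$.
\end{proof}

\begin{lemma}\label{nonzero}
If $R$ vanishes on an open interval, then $\Omega=\R\times(-h_-,0)$.
\end{lemma}

\begin{proof}
By continuation, $r(s,s)\equiv0$. For $K>0$ and $\sigma=\sigma'=(-,s_1)$, formula \eqref{c4} gives
\[
 \sum_{\tau\in P}|m(\sigma,\tau)|^2/N_\tau=0 .
\]
All the $N_\tau$ have the same argument, so $r(s_1,s_0)=0$. By continuation, $r=0$ on $\X_2$. The flat strip also has $r=0$, and Proposition \ref{geo} applies.
\end{proof}

\section{Proofs of the inverse scattering results}\label{proofs}

\subsection{Proof of Theorem \ref{A}}

By continuation, the hypothesis gives
\begin{equation}\label{diag}
 r(s,s)=\tilde r(s,s)\quad\text{on }\X_1 .
\end{equation}
In view of Proposition \ref{geo}, it remains to treat distinct roots. Since $h_+\ne h_-$, Lemma \ref{nonzero} shows that $R\not\equiv0$. We shrink the given interval to an interval $I$ that contains no zero of $R$ and no pole of $G$ or $\tilde G$.

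Assume first that $h_+>0$. For a root $t$ of the right end, introduce the Schur complement
\[
 r^t(s,s')=r(s,s')-\frac{m\big((-,s),(+,t)\big)\;m\big((+,t),(-,s')\big)}{m\big((+,t),(+,t)\big)} .
\]
Let $K\in I$, and let $t_0$ be the propagating root of the right end. The left diagonal entry of $m_{PP}^{-1}$ is $m((+,t_0),(+,t_0))/\det m_{PP}$, and it is nonzero by \eqref{c1}. So the denominator above does not vanish at $t=t_0$, and $r^t$ is a well-defined meromorphic function. The same holds for $\tilde r^t$.

On $I$, write $r_{ij}=r(s_i,s_j)$ and $\varrho_{ij}=r^{t_0}(s_i,s_j)$. Eliminating the mode $(+,t_0)$ in \eqref{c1}--\eqref{c3}, we find $\varrho_{00}\ne0$ and, for $i,j\ge1$,
\begin{equation}\label{three}
 \overline{r_{00}}=-\frac{N(s_0)^2}{\varrho_{00}},\qquad
 \overline{r_{0j}}=N(s_0)\frac{\varrho_{0j}}{\varrho_{00}},\qquad
 \overline{r_{ij}}=\varrho_{ij}-\frac{\varrho_{i0}\,\varrho_{0j}}{\varrho_{00}} .
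\end{equation}

The first relation shows that $\varrho_{00}=\tilde\varrho_{00}$. In other words, $r^t(s,s)=\tilde r^t(s,s)$ on the real arc $(s_0,t_0)$ of $\X_{1,1}$. This surface is connected because $h_+\ne h_-$. The identity therefore holds on the arc $(s_1,t_0)$ as well:
\[
 \varrho_{11}=\tilde\varrho_{11}.
\]
We also have $r_{11}=\tilde r_{11}$ by \eqref{diag}. The third relation in \eqref{three}, with $i=j=1$, now gives $\varrho_{01}^2=\tilde\varrho_{01}^{\,2}$. Since $\X_{2,1}$ is connected, there is a constant $\epsilon\in\{1,-1\}$ such that
\begin{equation}\label{eps1}
 \tilde r^t(s,s')=\epsilon\,r^t(s,s')\quad\text{on }\X_{2,1}.
\end{equation}
The second relation in \eqref{three} then gives $\tilde r_{01}=\epsilon\,r_{01}$, and hence
\begin{equation}\label{eps2}
 \tilde r(s,s')=\epsilon\,r(s,s')\quad\text{on }\X_2 .
\end{equation}

If $\epsilon=1$, we are done. Suppose that $\epsilon=-1$, and add the third relation in \eqref{three}, with $(i,j)=(1,2)$, to the same relation for $\tilde\Omega$. By \eqref{eps1} and \eqref{eps2}, the linear terms cancel while the quadratic terms are equal. So $\varrho_{01}\varrho_{02}=0$ on $I$. One of these two analytic factors vanishes identically, and by \eqref{three} so does $r_{01}$ or $r_{02}$. By continuation $r=0$ on $\X_2$, and then $\tilde r=0$ there too. In both cases $r=\tilde r$ on $\X_2$, and Proposition \ref{geo} gives $\Omega=\tilde\Omega$.

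If $h_+=0$, the set $P$ has one element, and \eqref{three} holds with $\varrho_{ij}=r_{ij}$. The same argument applies with $r$ in place of $r^t$ and $\X_p$ in place of $\X_{p,1}$. \qed

\subsection{The diagonal coefficients of smooth bodies}

From now on $h_-=h_+=h$, so the two ends have the same roots. We use the $2\times2$ matrices
\[
 M(s,s')=\Big(m\big((\alpha,s),(\beta,s')\big)\Big)_{\alpha,\beta=\pm},\qquad A(s)=M(s,s).
\]
They satisfy $M(s',s)=M(s,s')^{\mathsf T}$ and $S(K)=A(s_0)/N(s_0)$. They are real when $K<0$.

\begin{lemma}\label{det}
Let $\Omega$ be as in Theorem \ref{B}.
\begin{enumerate}
\item[(i)] There is a critical point $s_*\in\Q$ of $\kappa$ such that $\det A(s_*)\ne0$.
\item[(ii)] There are $K<0$ and $j\ge1$ such that $\det A(s_0)<0<\det A(s_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a formula for $A$.} Let $\Re s>0$ and $K=\kappa(s)\in\C\setminus[0,\infty)$. Put $E_\alpha=e^{\alpha sx}\psi_s$, and let $\nu$ be the normal pointing out of $B$. Then $u_{(\beta,s)}=E_\beta+w_\beta$, where $w_\beta\in H^1(\Omega)$ solves
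\begin{equation}\label{w}
 b_K(w_\beta,\varphi)=\int_{\partial B}\varphi\,\partial_\nu E_\beta,\qquad\varphi\in H^1(\Omega).
\end{equation}
We have $\int g_{(\alpha,s)}E_\beta=N(s)\delta_{\alpha,-\beta}$. Also $g_{(\alpha,s)}=\Delta(U_{(\alpha,s)}-E_\alpha)$, and $U_{(\alpha,s)}-E_\alpha\in H^1(\Omega)$ equals $-E_\alpha$ near $B$. Integrating by parts against $w_\beta$ and using \eqref{w}, we get
\begin{equation}\label{Aform}
 A_{\alpha\beta}(s)=N(s)\,\delta_{\alpha,-\beta}+\int_B\nabla E_\alpha\cdot\nabla E_\beta+\int_{\partial B}w_\beta\,\partial_\nu E_\alpha .
\end{equation}

\emph{Step 2: small $s$.} Let $s\downarrow0$, so that $K<0$ and $s=s_0$. The function $\partial_\nu E_\alpha$ is $O(s)$ and has mean zero on each component of $\partial B$. By the trace and Poincar\'e inequalities, the right-hand side of \eqref{w} is at most $Cs\|\nabla\varphi\|_{L^2(\Omega)}$ in modulus. Hence $\|\nabla w_\beta\|=O(s)$, and both integrals in \eqref{Aform} are $O(s^2)$. Therefore
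\begin{equation}\label{small}
 \det A(s)=-4h^2s^2+O(s^3)<0 .
\end{equation}

\emph{Step 3: large $s$.} Consider a sequence of roots such that
\begin{equation}\label{regime}
 \Re s\to\infty,\qquad e^{2h|\Im s|}\le C|s|,\qquad b_{\kappa(s)}\text{ is uniformly coercive}.
\end{equation}
We recall that the Dirichlet-to-Neumann map of a smooth bounded planar domain equals $\sqrt{-\partial_\tau^2}$ modulo a smoothing operator, where $\tau$ is arc length on the boundary \cite{Ed,GPPS}.

Let $\Lambda$ be this map for $B$. For $f$ on $\partial B$, let $Jf$ be its harmonic extension to a thin exterior collar of $B$, with zero data on the outer boundary of the collar. By the fact just recalled, $f\mapsto\partial_\nu Jf+\Lambda f$ is smoothing. Let $\chi$ be a cutoff supported in the collar and equal to $1$ near $\partial B$. Let $w$ solve \eqref{w} with $\Lambda f$ in place of $\partial_\nu E_\beta$.

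Then $w-\chi Jf$ solves the same boundary problem with a smooth source in the collar and smooth Neumann data on $\partial B$. These data do not depend on $K$, and all their derivatives are bounded by any fixed negative Sobolev norm of $f$. By uniform coercivity and elliptic regularity near $\partial B$, the operator $f\mapsto w|_{\partial B}-f$ is smoothing, uniformly in $K$. Thus \eqref{Aform} becomes, for every integer $n\ge1$,
\begin{equation}\label{Aasy}
 A_{\alpha\beta}(s)=N(s)\,\delta_{\alpha,-\beta}+2\int_B\nabla E_\alpha\cdot\nabla E_\beta
 +O\big(\|E_\alpha\|_{H^{-n}(\partial B)}\|E_\beta\|_{H^{-n}(\partial B)}\big).
\end{equation}

Put $\ell_\alpha=\max_B\alpha x$, so that $\ell_++\ell_->0$. The function $E_\alpha$ is the mean of the two exponentials $e^{\alpha s(x\pm i(y+h))}$. The tangential derivatives of $x\pm iy$ have modulus $1$ on $\partial B$. Integrating by parts $n$ times and using \eqref{regime}, we obtain
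\[
 \|E_\alpha\|_{H^{-n}(\partial B)}\le C_n|s|^{\frac12-n}e^{\ell_\alpha\Re s}.
\]
Next, $\nabla E_\alpha\cdot\nabla E_\alpha=s^2e^{2\alpha sx}$. Since $B$ satisfies an interior cone condition,
\[
 I_\alpha:=\int_Be^{-2(\ell_\alpha-\alpha x)\Re s}\ge c|s|^{-2}.
\]
The part of $B$ where $\ell_\alpha-\alpha x>|s|^{-1/2}$ contributes $O(|s|^{-\infty})$ to this integral. On the remaining part, $(\ell_\alpha-\alpha x)\Im s\to0$ uniformly. Consequently
\[
 A_{\alpha\alpha}(s)=2s^2e^{2s\ell_\alpha}I_\alpha\,(1+o(1)).
\]
On the other hand, $\nabla E_+\cdot\nabla E_-=-s^2\cos2s(y+h)=O(|s|^3)$ and $N(s)=O(|s|)$. So \eqref{Aasy} gives
\[
 A_{+-}(s)=O\big(|s|^{-\infty}e^{(\ell_++\ell_-)\Re s}\big).
\]
We conclude that
\begin{equation}\label{large}
 \det A(s)=4s^4e^{2s(\ell_++\ell_-)}I_+I_-\,(1+o(1)).
\end{equation}

\emph{Step 4: conclusion.} By Lemma \ref{mono}, there is a sequence of critical points tending to infinity in $\Q$. They satisfy $\sin2sh=-2sh$, which gives the first two conditions in \eqref{regime}. By \eqref{crit}, $K=is+O(1)$ along this sequence, so eventually $\Im K\ge|K|/2\ge1$. Hence \eqref{large} applies, and (i) follows.

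For (ii), fix $K<0$ so close to $0$ that \eqref{small} holds at $s_0$. The real roots $s_j$ over this $K$ satisfy \eqref{regime} as $j\to\infty$, and \eqref{large} is then positive.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

By continuation, $A(s)=\tilde A(s)$ on $\X_1$, and by continuity on all of $\Q$. On a real arc with $K>0$, formula \eqref{c3} gives
\[
 A(s_1)-\overline{A(s_1)}=M(s_1,s_0)\,A(s_0)^{-1}M(s_1,s_0)^{\mathsf T}.
\]
The right-hand side is therefore the same for the two channels. For $(s,s')\in\X_2$, write
\[
 X=M(s,s'),\qquad\tilde X=\tilde M(s,s'),\qquad A=A(s),\qquad A'=A(s').
\]
We continue the identity just obtained to $\X_2$, and evaluate it at $(s,s')$ and at $(s',s)$:
\begin{equation}\label{quad}
 \tilde XA'^{-1}\tilde X^{\mathsf T}=XA'^{-1}X^{\mathsf T},\qquad
 \tilde X^{\mathsf T}A^{-1}\tilde X=X^{\mathsf T}A^{-1}X .
\end{equation}

Let $s_*$ be given by Lemma \ref{det}(i). Since $s_*$ is a critical point of $\kappa$, there are points of $\X_2$ tending to $(s_*,s_*)$. Along them, both $X$ and $\tilde X$ tend to the invertible matrix $A(s_*)$. Hence $\det X\not\equiv0$, the matrix
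\[
 O=X^{-1}\tilde X
\]
is meromorphic on $\X_2$, and $O\to\mathrm{Id}$ at $(s_*,s_*)$. With $Y=X^{\mathsf T}A^{-1}X$, the relations \eqref{quad} become
\[
 OA'^{-1}O^{\mathsf T}=A'^{-1},\qquad O^{\mathsf T}YO=Y .
\]
In particular $(\det O)^2=1$, so $\det O\equiv1$ by connectedness.

Suppose that $O\not\equiv\mathrm{Id}$. We also have $O\not\equiv-\mathrm{Id}$, so there is a nonempty open set on which $O\ne\pm\mathrm{Id}$ and $X$, $A$, $A'$ are invertible. At a point of this set, factor the symmetric matrix $A'^{-1}$ as $CC^{\mathsf T}$. Then $C^{-1}OC$ belongs to $SO(2,\C)\setminus\{\pm\mathrm{Id}\}$, so it has the form
\[
 \begin{pmatrix}c&d\\-d&c\end{pmatrix},\qquad d\ne0 .
\]
It commutes with the symmetric matrix $C^{\mathsf T}YC$, which must therefore be scalar. Thus
\[
 Y=\lambda A',\qquad\lambda=\tfrac12\operatorname{tr}(A'^{-1}Y).
\]
Taking determinants and continuing, we find
\begin{equation}\label{sign}
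 (\det X)^2=\lambda^2\det A\,\det A'
\end{equation}
on $\X_2$ and on all its real arcs.

By Lemma \ref{det}(ii), there is a real arc $(s_0,s_j)$ with $K<0$ on which $\det A\,\det A'<0$. On this arc $X$ and $\lambda$ are real, so \eqref{sign} forces $\det X=0$. By continuation $\det X\equiv0$, a contradiction.

Hence $O\equiv\mathrm{Id}$, that is, $M=\tilde M$ on $\X_2$. Together with $A=\tilde A$, this gives the hypotheses of Proposition \ref{geo}, and $\Omega=\tilde\Omega$. \qed

\end{document}
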